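\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\title[Numerical range: a short proof]
{A short proof of the limit theorem for the numerical range of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\E}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Collins, Gawron, Litvak and \.Zyczkowski gave a criterion for the numerical range of
random matrices $X_N$ to converge to a disk, together with a deviation estimate.
We derive both from one deterministic inequality, which is proved in a few lines and
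needs no bound on the operator norm. The criterion must be stated for the largest
eigenvalue of $\re(e^{i\theta}X_N)$, the quantity used in the original proof. As printed,
with the norm of this matrix instead, it is false, and we determine what that hypothesis
does give. Our deviation estimate is stronger than the original one. For complex Ginibre
matrices it yields the correct rate $(N^{-1}\ln N)^{2/3}$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the limiting shape of the {\it numerical range}
$$
  W(X)=\{(Xy,y)\, :\, \|y\|_2=1\}
$$
of a large random matrix $X$. By the Toeplitz--Hausdorff theorem, $W(X)$ is a compact
convex subset of $\C$ (see e.g. \cite[Chapter~1]{HJ}).

Collins, Gawron, Litvak and \.Zyczkowski \cite{CGLZ} showed that the numerical range of a
complex Ginibre matrix tends to the disk $D(0,\sqrt2)$, although its eigenvalues fill only
the unit disk. They deduced this from a general criterion, Theorem~4.1 of \cite{CGLZ},
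which is the main result of their paper. Write $d_H$ for the Hausdorff distance and
$\lam_\theta(X)$ for the largest eigenvalue of
$\re(e^{i\theta}X)=(e^{i\theta}X+e^{-i\theta}X^*)/2$. We prove the criterion in the
following form (Theorem~\ref{main}).

\smallskip

\noindent
{\it Let $R>0$. If $\lam_\theta(X_N)\to R$ almost surely for each real $\theta$, then
almost surely
$$
   d_H(W(X_N),D(0,R))\to 0 .
$$
Moreover, for $0<\delta\le R/2$ and every $N$,
$$
  \PP\big(d_H(W(X_N),D(0,R))>2\delta\big)\le \frac{7R}{\delta}\,
  \sup_\theta \PP\big(|\lam_\theta(X_N)-R|>\delta\big).
$$
}

This differs from the printed statement in one necessary respect. In \cite{CGLZ} the
hypotheses are written for $\|\re(e^{i\theta}X_N)\|$, and the proof begins by identifying
this norm with $\lam_\theta(X_N)$. The two quantities need not agree, and
{\it the statement with the norm is false}: see Section~\ref{prelim}. Nothing is lost by
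the correction. The hypothesis on $\lam_\theta$ is necessary as well as sufficient
(Remark~2), the deviation estimate above implies the original one (Remark~1), and the
applications in \cite{CGLZ} to Ginibre, i.i.d. and triangular matrices all follow
(Theorems~\ref{iid} and~\ref{gauss}).

The argument of \cite{CGLZ} first bounds $\|X_N\|$, in order to pass from a net of
directions to all directions. It then places $W(X_N)$ inside a slightly larger disk.
Finally it constructs a point of $W(X_N)$ near each point of the circle, at the cost of a
square root in the error. The closest later work is that of Byun and Park
\cite[Lemma~2.2]{BP}. They state the qualitative result for the largest eigenvalue and for
general limit shapes, and they follow the same strategy, beginning with the norm bound.
Gerhold and Shalit \cite{GS} obtained limits of matrix ranges under the more restrictive
assumption of strong convergence. For matrices with i.i.d. entries, Bao and Cipolloni
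\cite{BC} found the second order term of the numerical radius.

Our proof dispenses with the norm bound and with the separate treatment of the two
inclusions. The distance $\Delta=d_H(W(X),D(0,R))$ equals
$\max_\theta|\lam_\theta(X)-R|$, and $\theta\mapsto\lam_\theta(X)$ is Lipschitz with
constant $R+\Delta$. So if the error is at most $\delta$ in $m$ equally spaced directions,
then
$$
   \Delta\le\delta+\frac{\pi}{m}\,(R+\Delta),
$$
and it remains to solve for $\Delta$. This gives the limit and the deviation estimate at
once.

The ingredients are classical. The formula for $d_H$ is standard in convex geometry
\cite[Section~1.8]{Sc}, and sampling $\lam_\theta$ in finitely many directions is Johnson's
method for computing $W(X)$ \cite{Jo}. Absorbing the unknown into the left hand side is the
usual way to estimate an operator norm on a net \cite[Lemma~4.4.1]{Ve}; here we apply it
to the Hausdorff distance. The qualitative statement could also be deduced from the general
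theorem on pointwise convergent convex functions \cite[Theorem~10.8]{Ro}, which gives no
rate and which we do not use.

Section~\ref{prelim} introduces the ensembles and gives the counterexample.
Section~\ref{basic} collects the facts we need. The criterion and its applications are
proved in Section~\ref{results}, and Section~\ref{ext} treats limits other than disks.
The limit of the operator norm of a triangular matrix, a separate result of \cite{CGLZ},
is not discussed.

\section{Preliminaries and a counterexample}
\label{prelim}

Complex Gaussian variables are always centered and rotation invariant, and the variance of
a centered variable $\xi$ is $\E|\xi|^2$. The applications involve three ensembles of
$N\times N$ matrices.

\begin{enumerate}
\item The complex Ginibre matrix $G_N$ has i.i.d. complex Gaussian entries of variance
$1/N$.
\item The real Ginibre matrix $G_N^{\R}$ has i.i.d. centered real Gaussian entries of
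variance $1/N$.
\item The triangular matrix $T_N$, $N\ge2$, has i.i.d. complex Gaussian entries of variance
$2/(N-1)$ above the diagonal and zeros elsewhere.
\end{enumerate}

To see that the norm cannot replace the largest eigenvalue in the criterion, take the
deterministic matrices
$$
   X_N=R\,\diag\big(e^{i\pi/N},e^{2i\pi/N},\dots,e^{i\pi}\big).
$$
For each $\theta$, one of the numbers $\theta+k\pi/N$, $1\le k\le N$, is within $\pi/(2N)$
of a multiple of $\pi$. Hence
$$
   R\cos\frac{\pi}{2N}\le\|\re(e^{i\theta}X_N)\|\le R ,
$$
and the norms tend to $R$ uniformly in $\theta$. But $W(X_N)$ is the convex hull of the
diagonal entries, so it lies in the closed upper half-plane. Therefore
$d_H(W(X_N),D(0,R))\ge R$ for every $N$. This contradicts both the qualitative and the
quantitative part of the statement with the norm.

\section{Basic facts and notation}
\label{basic}

The letters $c$ and $C$ stand for absolute positive constants, not necessarily the same at
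each occurrence. For a nonempty compact convex set $K\subset\C$, define the support
function
$$
   h_K(\theta)=\max_{z\in K}\re(e^{i\theta}z).
$$
The closed disk $D(0,R)$ has the constant support function $R$. Since
$\re\big(e^{i\theta}(Xy,y)\big)=\big(\re(e^{i\theta}X)y,y\big)$, the support function of
$W(X)$ is $\lam_\theta(X)$. Directly from the definition,
\begin{equation}\label{lip}
   |h_K(\theta)-h_K(\varphi)|\le r\,|e^{i\theta}-e^{i\varphi}|
   \qquad\text{if } K\subset D(0,r).
\end{equation}

A compact convex set is the intersection of its supporting half-planes, and $L+D(0,t)$ has
support function $h_L+t$. Thus $K\subset L+D(0,t)$ if and only if $h_K\le h_L+t$.
Exchanging $K$ and $L$, we get
\begin{equation}\label{haus}
   d_H(K,L)=\max_\theta|h_K(\theta)-h_L(\theta)|.
\end{equation}

The proof of Theorem~\ref{main} needs only these facts and the convexity of $W(X)$. The
next two results are used in the applications, as they are in \cite{CGLZ}.

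\subsection{Wigner matrices}\label{wigner}

Let $(w_{jk})_{j,k\ge1}$ be a Hermitian array whose entries on and above the diagonal are
independent. Suppose that the diagonal entries are i.i.d. with finite second moment, and
that those above the diagonal are i.i.d. and centered, with variance $s^2>0$ and finite
fourth moment. Then the largest eigenvalue of $N^{-1/2}(w_{jk})_{j,k\le N}$ tends to $2s$
almost surely. This is the Bai--Yin theorem \cite{BY}; for complex entries see
\cite[Theorems~5.1 and~5.2]{BS}.

\subsection{GUE}

Let $A_N$ be an $N\times N$ GUE matrix with entries of variance $1$. By
\cite[Theorem~1]{LR}, for $0<t\le1$,
\begin{align*}
   \PP\big(\lam_{\max}(A_N)\ge2\sqrt N(1+t)\big)&\le C\exp(-cNt^{3/2}),\\
   \PP\big(\lam_{\max}(A_N)\le2\sqrt N(1-t)\big)&\le C\exp(-cN^2t^{3}).
\end{align*}
As $N^2t^3\ge Nt^{3/2}-1$, it follows that for $0<\delta\le1$,
\begin{equation}\label{gue}
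   \PP\left(\left|\lam_{\max}\big(A_N/\sqrt{2N}\big)-\sqrt2\right|>\delta\right)
   \le C\exp(-cN\delta^{3/2}).
\end{equation}

\section{Main results}
\label{results}

We begin with the criterion.

\begin{theorem}\label{main}
Let $R>0$ and let $\{X_N\}_N$ be complex random square matrices. If for each
$\theta\in\R$ almost surely $\lam_\theta(X_N)\to R$, then almost surely
$$
   d_H(W(X_N),D(0,R))\to0 .
$$
Moreover, if for some $N$ and some $0<\delta\le R/2$ one has
$$
   \PP\big(|\lam_\theta(X_N)-R|>\delta\big)\le q_N(\delta)
   \qquad\text{for all }\theta\in\R,
$$
then
$$
   \PP\big(d_H(W(X_N),D(0,R))>2\delta\big)\le 7R\,\delta^{-1}q_N(\delta).
$$
\end{theorem}

\begin{proof}
Fix $0<\delta\le R/2$. Put $m=\lceil\pi(R+2\delta)/\delta\rceil$, so that
$m\le 2\pi R/\delta+1\le7R/\delta$, and let $\mathcal N=\{2\pi j/m : 0\le j<m\}$. We claim
that for every matrix $X$,
\begin{equation}\label{key}
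   \max_{\varphi\in\mathcal N}|\lam_\varphi(X)-R|\le\delta
   \quad\Longrightarrow\quad
   \Delta:=d_H(W(X),D(0,R))\le2\delta .
\end{equation}
By \eqref{haus}, $\Delta=|\lam_\theta(X)-R|$ for some $\theta$. Take
$\varphi\in\mathcal N$ with $|e^{i\theta}-e^{i\varphi}|\le\pi/m$. Since
$W(X)\subset D(0,R+\Delta)$, inequality \eqref{lip} gives
\begin{equation}\label{self}
   \Delta\le\delta+\frac{\pi}{m}(R+\Delta)\le\delta+\delta\,\frac{R+\Delta}{R+2\delta}.
\end{equation}
Clearing the denominator yields $(R+\delta)\Delta\le2\delta(R+\delta)$, which proves
\eqref{key}.

The deviation estimate is now the union bound over $\mathcal N$. Under the first
hypothesis, since $\mathcal N$ is finite, almost surely the premise of \eqref{key} holds
for $X_N$ for all large $N$. Letting $\delta\to0$ along a sequence gives the limit.
\end{proof}

\noindent
{\bf Remark 1.}
The estimate in \cite[Theorem~4.1]{CGLZ} assumes in addition that
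$\PP(\|X_N\|>A)\le p_N$ for some $A\ge\max\{R,1\}$. It asserts, for
$0<\eps\le\min\{1/2,\sqrt{R/(A+1)}\}$, that
$$
   \PP\big(d_H(W(X_N),D(0,R))>4A\eps\big)\le p_N+7R\,\eps^{-2}q_N(\eps^2).
$$
For such $\eps$ we have $\eps^2\le R/2$. So Theorem~\ref{main} with $\delta=\eps^2$ gives
this inequality without the term $p_N$, and with $4A\eps$ replaced by the smaller number
$2\eps^2$.

\medskip

\noindent
{\bf Remark 2.}
By \eqref{haus}, the conclusion $d_H(W(X_N),D(0,R))\to0$ implies
$\lam_\theta(X_N)\to R$ for all $\theta$. Thus Theorem~\ref{main} covers every sequence
for which that conclusion holds. It also identifies what the norm controls. Indeed,
$$
   \|\re(e^{i\theta}X)\|=\max\{\lam_\theta(X),\lam_\theta(-X)\}
   =\lam_\theta\big(X\oplus(-X)\big),
$$
and comparing support functions shows that
$W(X\oplus(-X))=\conv\big(W(X)\cup -W(X)\big)$. Apply the theorem to $X_N\oplus(-X_N)$.
We find that the hypothesis printed in \cite{CGLZ} is equivalent to the almost sure
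convergence of $\conv\big(W(X_N)\cup-W(X_N)\big)$ to $D(0,R)$, and that the printed
deviation estimate holds for this symmetrized set.

\medskip

We next recover Theorem~4.2 of \cite{CGLZ}, by the same reduction to Wigner matrices.

\begin{theorem}\label{iid}
Let $x_{jk}$, $j,k\ge1$, be independent complex random variables. Suppose that the $x_{jj}$
are identically distributed with finite second moment, and that the $x_{jk}$, $j\ne k$,
are identically distributed and centered, with variance $\sigma^2>0$ and finite fourth
moment. Let $X_N=N^{-1/2}(x_{jk})_{j,k\le N}$, and obtain $Y_N$ from $X_N$ by setting the
entries below the diagonal to zero. Then almost surely
$$
   d_H\big(W(X_N),D(0,\sqrt2\,\sigma)\big)\to0
   \quad\text{and}\quad
   d_H\big(W(Y_N),D(0,\sigma)\big)\to0 .
$$
\end{theorem}

\begin{proof}
Fix $\theta$. The entries of $\sqrt N\re(e^{i\theta}X_N)$ above the diagonal are
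$(e^{i\theta}x_{jk}+e^{-i\theta}\overline{x_{kj}})/2$, of variance $\sigma^2/2$. Those of
$\sqrt N\re(e^{i\theta}Y_N)$ are $e^{i\theta}x_{jk}/2$, of variance $\sigma^2/4$. In both
cases the diagonal entries are $\re(e^{i\theta}x_{jj})$. By Section~\ref{wigner},
$\lam_\theta(X_N)\to\sqrt2\,\sigma$ and $\lam_\theta(Y_N)\to\sigma$ almost surely. Now
apply Theorem~\ref{main}.
\end{proof}

In particular, the numerical ranges of $G_N$, $G_N^{\R}$ and $T_N$, each built from a
single infinite array, tend almost surely to $D(0,\sqrt2)$. For $T_N$ take $x_{jj}=0$ and
$\sigma=\sqrt2$, so that $T_N=\sqrt{N/(N-1)}\,Y_N$.

Theorems~4.3 and~4.4 of \cite{CGLZ} bound the two probabilities below by
$C\eps^{-2}\exp(-cN\eps^3)$. Theorem~\ref{main} improves the exponent in both cases.

\begin{theorem}\label{gauss}
For all $0<\eps\le1$ and $N\ge2$,
\begin{align*}
  \PP\big(d_H(W(G_N),D(0,\sqrt2))\ge\eps\big)&\le C\eps^{-1}\exp(-cN\eps^{3/2}),\\
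  \PP\big(d_H(W(T_N),D(0,\sqrt2))\ge\eps\big)&\le C\eps^{-2}\exp(-cN\eps^{2}).
\end{align*}
\end{theorem}

\begin{proof}
For each $\theta$, the matrix $\re(e^{i\theta}G_N)$ has the law of $A_N/\sqrt{2N}$. The
first bound follows from \eqref{gue} and Theorem~\ref{main} with $\delta=\eps/3$.

For the second we may assume $N\eps^2\ge6$, since otherwise it is trivial for large $C$.
Let $V_N$ be a diagonal matrix, independent of $T_N$, with i.i.d. complex Gaussian diagonal
entries of variance $1/(N-1)$. Put $\kappa=\sqrt{N/(N-1)}\le1+1/N$ and
$S_N=(T_N+V_N)/\kappa$. Then $\re(e^{i\theta}S_N)$ also has the law of $A_N/\sqrt{2N}$, so
the first bound holds for $S_N$. Since $T_N=\kappa S_N-V_N$,
$$
   d_H\big(W(T_N),D(0,\sqrt2)\big)\le\|V_N\|+2\,d_H\big(W(S_N),D(0,\sqrt2)\big)+2/N .
$$
The last term is at most $\eps/3$. The middle term is at least $\eps/3$ with probability at
most $C\eps^{-1}\exp(-cN\eps^{3/2})$. Finally,
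$$
   \PP(\|V_N\|\ge\eps/3)\le Ne^{-(N-1)\eps^2/9}\le Ne^{-N\eps^2/18}
   \le36\,\eps^{-2}e^{-N\eps^2/36}.
$$
Adding the two probabilities completes the proof.
\end{proof}

\noindent
{\bf Remark 3.}
By the Borel--Cantelli lemma, almost surely
$d_H(W(G_N),D(0,\sqrt2))\le C(N^{-1}\ln N)^{2/3}$ for all large $N$. This order cannot be
improved: by \cite[Theorem~1.1]{BC}, the numerical radius of $G_N$ exceeds $\sqrt2$ by
$(1+o(1))(N^{-1}\ln N)^{2/3}/(4\sqrt2)$ in probability.

\section{Further extensions}
\label{ext}

The same argument applies when the limit of $\lam_\theta(X_N)$ depends on $\theta$. It
gives Lemma~2.2 of \cite{BP} and adds a deviation estimate to it.

\begin{theorem}\label{general}
Let $h:\R\to\R$, and suppose that for each $\theta$ almost surely
$\lam_\theta(X_N)\to h(\theta)$. Then $h=h_K$ for a nonempty compact convex set $K$, and
almost surely $d_H(W(X_N),K)\to0$. Moreover, if $K\subset D(0,R)$ and $0<\delta\le R$, then
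for every $N$,
$$
   \PP\big(d_H(W(X_N),K)>2\delta\big)\le14R\,\delta^{-1}
   \sup_\theta\PP\big(|\lam_\theta(X_N)-h(\theta)|>\delta\big).
$$
\end{theorem}

\begin{proof}
The functions $u\mapsto\max_{z\in W(X_N)}\re(uz)$ are sublinear on $\C$. At each fixed
$u=re^{i\theta}$ they converge almost surely to $rh(\theta)$. Subadditivity involves only
three points at a time, so the limit is sublinear too. Every finite sublinear function is
the support function of a nonempty compact convex set \cite[Theorem~1.7.1]{Sc}, which gives
$K$.

Choose $R>0$ with $K\subset D(0,R)$ and let $\Delta=d_H(W(X),K)$. Then
$W(X)\subset D(0,R+\Delta)$, so by \eqref{lip} the function
$\theta\mapsto\lam_\theta(X)-h(\theta)$ is $(2R+\Delta)$-Lipschitz. By \eqref{haus}, the
maximum of its absolute value is $\Delta$. Hence \eqref{self} holds with $2R$ in place of
$R$, also in the definition of $m$. The rest of the proof of Theorem~\ref{main} is
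unchanged.
\end{proof}

\end{document}
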